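\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\expit}{expit}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}

\title{Exact conditions for bivariable monotonicity of\\ normal tissue complication probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The marginal structural model of Tang et al.\ (2023) takes the risk of radiation toxicity under a pointwise intervention on the dose-volume histogram (DVH) to increase in both dose and volume. This property was derived from an ordering of conditional average DVHs. We show that the derivation is valid only for affine links, and find the sharp bound on the violation for other links. We then give necessary and sufficient conditions for the property under linear, logistic and unrestricted monotone outcome models. We also remove the ordering assumption: adjusting for the shape of the DVH gives a monotone risk surface for every law of the DVH and every monotone outcome model. The adjustment we use has the smallest possible dimension. For DVHs with convex support, we determine exactly when a monotone pointwise intervention on a finite grid is compatible with positivity. With known weights, the shape-adjusted surface is estimated at rate $n^{-1/3}$, uniformly in the number of dose bins.
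\end{abstract}

\section{Introduction}

Radiotherapy plans are screened against dose-volume constraints, each limiting the fraction of a healthy organ that may receive a given dose. The evidence for these constraints comes from models relating normal tissue complication probability (NTCP) to the dose-volume histogram (DVH). \citet{jackson} displayed empirical complication rates over the dose-volume plane, and \citet{schipper} modelled the risk as a monotone function of the whole DVH.

\citet{tang} gave the dose-volume plane a causal interpretation. Their pointwise intervention fixes the volume at one dose and draws the rest of the DVH from its observed conditional law. Their main theoretical result (Section 2.4 and Appendix A.5 there) states that the resulting NTCP increases in both dose and volume. It assumes that the conditional average DVHs are ordered, together with either the model of \citet{schipper} or monotonicity of the potential outcomes. This is the justification for their bivariable monotone estimator, and they raise the possibility that weaker conditions suffice. Their argument shows that the expected linear predictor is monotone. It then removes the link function from inside an expectation, and we show that both versions of the result can fail.

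Other causal work does not settle when the property holds. \citet{westling} estimate a dose-response curve for a scalar exposure, taking monotonicity as given. For functional exposures, \citet{jiang} study policies that modify each subject's observed curve, and \citet{barnard} modify one basis coefficient conditionally on the rest of the curve. These two papers are the closest precedents for our shape-adjusted intervention. Their subject is the identification and estimation of policy effects, whereas ours is the ordering of effects across dose-volume points.

Our tools come from the theory of stochastic orders. We use the coupling theorem of \citet{strassen}, the linear stochastic order studied by \citet{davidov}, total positivity \citep{karlin,milgrom} and monotone Markov chains \citep{daley}. For comparisons at a fixed dose, our strongest ordering condition is positive regression dependence in the sense of \citet{benjamini}. Comparisons across doses condition on different coordinates of the DVH and need separate arguments.

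The objective of this paper is to determine when bivariable monotonicity holds, and how it can be obtained when it does not. In Section 2 we give the sharp form of the earlier result, replace its assumption by necessary and sufficient conditions, and construct interventions that need no ordering assumption. Section 3 concerns estimation, Section 4 contains examples, and Section 5 discusses limitations. Proofs are in Appendix A.

\section{Proposed estimands}

\subsection{Notation}

With $D\ge3$ dose bins, a cumulative DVH is an element of
\[
\cH=\{h:1=h_1\ge h_2\ge\dots\ge h_D\ge0\}.
\]
Let $\Omega$ be the subset on which all inequalities are strict, regarded as an open set in $\mathbb R^{D-1}$. Vectors are ordered coordinatewise, $\wedge$ and $\vee$ denote coordinatewise minimum and maximum, and ``increasing'' means non-decreasing.

We observe covariates $X$, a DVH $G$ and a binary outcome $Y=Y^{(G)}$. The potential outcome process $(Y^{(h)})_{h\in\cH}$ is jointly measurable and independent of $G$ given $X$. We assume the biological monotonicity
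\begin{equation}\label{bio}
h\le h'\quad\Longrightarrow\quad Y^{(h)}\le Y^{(h')}.
\end{equation}
Except in Sections \ref{sec:shape} and 3, we work in a stratum $X=x$ and suppress $x$. Monotonicity in every stratum passes to the population by averaging.

The outcome model $m(h)=E[Y^{(h)}]$ belongs to the class $\cM$ of increasing Borel functions $\cH\to[0,1]$. Every member of $\cM$ is possible, as one sees by taking $Y^{(h)}=1\{\xi\le m(h)\}$ with $\xi$ uniform. After summation by parts, the model of \citet{schipper} with inverse link $F$ is
\begin{equation}\label{model}
m(h)=F(\beta+w\cdot h),\qquad w_1=0,\quad w_2,\dots,w_D\ge0 .
\end{equation}
We write $\cM_{\rm logit}$ for these models when $F=\expit$, and $\cM_{\rm id}$ for the models in $\cM$ with $F$ the identity.

For a dose-volume point $t=(d,g)$, let $K_t$ be the law of $G$ given $G_d=g$, and let $\bar h_t$ be its mean, the average DVH. We fix a version of these laws on a set $\cT$ of supported points. For discrete laws, $\cT$ consists of the points with $P(G_d=g)>0$. If $G$ has density $f$ on $\Omega$, it consists of the points with $d\ge2$ and marginal density $0<f_d(g)<\infty$, and $K_t$ has density $f/f_d(g)$. The pointwise NTCP of \citet{tang} is
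\[
\mu_m(t)=\int m\,dK_t=E[Y\mid G_d=g].
\]
It is \emph{bivariable monotone} if $\mu_m(s)\le\mu_m(t)$ whenever $s=(d^*,g^*)\le t=(d,g)$.

Write $P\preceq P'$ if $\int m\,dP\le\int m\,dP'$ for all bounded increasing $m$. We consider three conditions, each required for all $s\le t$ in $\cT$:
\begin{itemize}
\item[(A)] $\bar h_s\le\bar h_t$;
\item[(L)] $K_s(w\cdot h>c)\le K_t(w\cdot h>c)$ for all $w\ge0$ and $c\in\mathbb R$;
\item[(O)] $K_s\preceq K_t$.
\end{itemize}
The assumption of \citet{tang} is (A), which they state for pairs sharing a dose or a volume. Condition (L) is the linear stochastic order.

\subsection{Ordering the average dose distributions}

Our first result describes what (A) does guarantee. For a continuous $F$ on $[a,b]$, let $\overline F$ and $\underline F$ be its least concave majorant and greatest convex minorant, and put $\Gamma=\max_{[a,b]}(\overline F-\underline F)$.

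\begin{theorem}\label{thm:avg}
\emph{(a)} Let $F:[a,b]\to[0,1]$ be continuous and increasing. Over all laws satisfying \emph{(A)}, all models \eqref{model} with $\beta=a$ and $\sum_kw_k=b-a$, and all $s\le t$,
\[
\sup\{\mu_m(s)-\mu_m(t)\}=\Gamma .
\]
Thus \emph{(A)} guarantees bivariable monotonicity if and only if $F$ is affine on $[a,b]$. For $F=\expit$ on $[-c,c]$, $\Gamma\to1$ as $c\to\infty$.

\emph{(b)} Fix any $m\in\cM_{\rm logit}$ with $w_3,\dots,w_D>0$, and any $\epsilon\in(0,1)$. Let $f^\circ$ be the uniform density on $\Omega$. There is a smooth density $f$ with $|f/f^\circ-1|\le\epsilon$ for which $\mu_m(2,\cdot)$ is not increasing, although $f$ and $f^\circ$ give the same average DVHs and the same law to every proper subvector of $(G_2,\dots,G_D)$.
\end{theorem}

The uniform law satisfies (O), by Theorem \ref{thm:check} below. The failure in (b) therefore occurs under (A) and full positivity, and it cannot be detected from any lower-dimensional margins. Part (b) includes the logistic mean-dose model, for which $w_2=\dots=w_D>0$.

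\subsection{Necessary and sufficient conditions}

\begin{theorem}\label{thm:exact}
For any law of $G$ and any $s,t\in\cT$,
\begin{align}
\sup_{m\in\cM_{\rm id}}\{\mu_m(s)-\mu_m(t)\}&=\max_k(\bar h_{s,k}-\bar h_{t,k}),\label{d1}\\
\sup_{m\in\cM_{\rm logit}}\{\mu_m(s)-\mu_m(t)\}&=\sup_{w\ge0,\,c}\{K_s(w\cdot h>c)-K_t(w\cdot h>c)\},\label{d2}\\
\sup_{m\in\cM}\{\mu_m(s)-\mu_m(t)\}&=\min_{V\sim K_s,\ V'\sim K_t}P(V\not\le V').\label{d3}
\end{align}
Hence bivariable monotonicity holds for every model in $\cM_{\rm id}$, $\cM_{\rm logit}$ or $\cM$ if and only if \emph{(A)}, \emph{(L)} or \emph{(O)} holds, respectively. We have \emph{(O)} $\Rightarrow$ \emph{(L)} $\Rightarrow$ \emph{(A)}, and for $D\ge4$ neither implication can be reversed.
\end{theorem}

Identity \eqref{d3} is Strassen's duality applied to $K_s$ and $K_t$. Identity \eqref{d2} also holds for any other link whose inverse is a continuous distribution function, such as the probit. In particular, no condition on the dose distributions weaker than (A) can suffice for any of these classes.

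Conditions (L) and (O) are high-dimensional, but they simplify in two settings. Call a set $\{h:l_k<h_k<u_k,\ k\ge2\}$ that meets $\Omega$ a \emph{box}. Restricting a law to a box selects patients by dose-volume constraints, and one such box is the whole population.

For the second setting, we say that $G$ is \emph{Markov} if $\cT=\{(k,g):g\in I_k\}$ for some sets $I_k$ and every $K_{(d,g)}$ is obtained by running a forward and a backward Markov chain independently from $G_d=g$. The transition kernels do not depend on $(d,g)$. They map $g\in I_k$ into $I_{k+1}\cap[0,g]$ and $I_{k-1}\cap[g,1]$, respectively.

\begin{theorem}\label{thm:check}
\emph{(a)} Let $f$ be positive and twice continuously differentiable on $\Omega$. The following are equivalent.
\begin{itemize}
\item[(i)] In every box, \emph{(A)} holds for pairs of points at the same dose.
\item[(ii)] $\partial_j\partial_k\log f\ge0$ on $\Omega$ for all $j\ne k$.
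\item[(iii)] In every box, \emph{(O)} holds.
\end{itemize}
\emph{(b)} If $G$ is Markov, the following are equivalent.
\begin{itemize}
\item[(i)] $\mu_m$ is increasing in volume for every $m\in\cM_{\rm logit}$.
\item[(ii)] For each $k$, the laws of $G_{k-1}$ and of $G_{k+1}$ given $G_k=g$, where defined, are stochastically increasing in $g$.
\item[(iii)] \emph{(O)} holds.
\end{itemize}
\end{theorem}

Part (a) repairs the earlier result. If its volume assumption holds in every subcohort defined by constraints, then monotonicity follows in both dose and volume, with no outcome model beyond \eqref{bio}. The idea of characterizing total positivity by conditioning on sublattices is in \citet{milgrom}.

Part (b) involves adjacent bins only. It covers every Dirichlet law for the bin volumes $G_k-G_{k+1}$ (with $G_{D+1}=0$), because $G_{k+1}/G_k$ and $(1-G_{k-1})/(1-G_k)$ are then independent of $G_k$. In both parts the volume direction implies the dose direction. Section 4 shows that this is false in general.

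\subsection{Shape-adjusted interventions}\label{sec:shape}

The surface $\mu_m$ can decrease because patients whose DVHs pass through different points also have DVHs of different shapes. We now hold the shape fixed.

A \emph{chain} is a set of DVHs no two of which cross, that is, a totally ordered set. Let $\cT_0$ be a set of points. A \emph{shape} is a Borel function $S$, defined on a Borel set that contains $G$ almost surely, whose level sets are chains with exactly one member through each point of $\cT_0$. Let $V^t$ be the DVH through $t$ that has the patient's own shape $S=S(G)$, and put
\[
\theta(t)=E[Y^{(V^t)}].
\]
On $\Omega$, with $\cT_0=\{2,\dots,D\}\times(0,1)$, an example is
\begin{equation}\label{shape}
\begin{split}
S(h)&=(\logit h_k-\logit h_2)_{k=3}^D,\\
V^{(d,g)}_k&=\expit(\logit G_k-\logit G_d+\logit g),\qquad k\ge2 .
\end{split}
\end{equation}
This intervention multiplies the odds of exceeding each dose by a common factor. It leaves a DVH unchanged if that DVH already passes through $(d,g)$.

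\begin{theorem}\label{thm:shape}
\emph{(a)} Let $S$ be a shape. For every law of $(X,G)$, assumption \eqref{bio} implies
\[
Y^{(V^s)}\le Y^{(V^t)}\qquad\text{for all }s\le t\text{ in }\cT_0 .
\]
Thus $\theta$ and its covariate-conditional versions are bivariable monotone. Suppose that $G_d$ has a conditional density $\pi_d(\cdot\mid S,X)$ that is positive on an interval $J_d$ with $\{d\}\times J_d\subset\cT_0$. Then, for almost every $g\in J_d$,
\begin{equation}\label{ident}
\theta(d,g)=E_{S,X}\{E[Y\mid G_d=g,S,X]\}.
\end{equation}
For the shape \eqref{shape}, this holds with $J_d=(0,1)$ whenever $G$ has a positive density on $\Omega$ given $X$.

\emph{(b)} Conversely, let $S:\Omega\to\mathbb R^q$ be any Borel function. Suppose that the right side of \eqref{ident} is increasing in $g$, wherever it is defined, for every law of $G$ and every logistic model. Then the level sets of $S$ are chains. If $S$ is continuous, then $q\ge D-2$, which is the dimension attained by \eqref{shape}.
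\end{theorem}

Formula \eqref{ident} is the identification formula of \citet{tang} with $S$ added to the covariates. By (b), no continuous summary with fewer than $D-2$ components gives the same guarantee.

Inequality constraints are covered as well. The DVH $G\wedge V^{t_1}\wedge\dots\wedge V^{t_r}$ is the highest one of the patient's shape that does not exceed $G$ and satisfies $h_{d_j}\le g_j$ for all $j$. By (a), its risk increases in each $t_j$ and never exceeds the observed risk.

\subsection{Interventions within a restricted support}

The positivity condition in Theorem \ref{thm:shape} is stronger than the one needed for $\mu_m$. We therefore ask what can be achieved using only DVHs that occur in the population.

For a finite grid $\cT_0\subset\cT$, call a family of laws $Q=(Q_t)_{t\in\cT_0}$ \emph{admissible} if $Q_t\ll K_t$ for every $t$. Such an intervention passes through $t$, and its risk is identified as
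\[
\mu^Q_m(t)=\int m\,dQ_t=E\Big[Y\,\frac{dQ_t}{dK_t}(G)\,\Big|\,G_d=g\Big].
\]

\begin{theorem}\label{thm:support}
Let $f$ be continuous and positive on an open convex set $C\subset\Omega$, and zero elsewhere. The following are equivalent.
\begin{itemize}
\item[(i)] Some admissible $Q$ makes $\mu_m^Q$ bivariable monotone for every $m\in\cM$.
\item[(ii)] Some admissible $Q$ does so for every $m\in\cM_{\rm logit}$.
\item[(iii)] There are DVHs $h^t\in C$, $t\in\cT_0$, such that $h^t$ passes through $t$ and $h^s\le h^t$ whenever $s\le t$.
\end{itemize}
These statements hold if $C$ is closed under $\wedge$ and $\vee$. They also hold under \emph{(A)}, and $Q$ in \emph{(i)} can then be chosen to have the average DVHs $\bar h_t$.

When they hold, a unique family $Q^\star$ as in \emph{(i)} minimizes the total Kullback--Leibler divergence $H(Q)=\sum_t{\rm KL}(Q_t\,\|\,K_t)$. It equals $K$ if and only if \emph{(O)} holds on $\cT_0$, and
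\[
\sum_t\{\mu^{Q^\star}_m(t)-\mu_m(t)\}^2\le H(Q^\star)/2\qquad\text{for all }m\in\cM .
\]
\end{theorem}

For a polyhedral support, (iii) is a finite system of linear inequalities. It holds for every density of the stated kind when $C$ is $\Omega$ or its intersection with a box. The intervention $Q^\star$ does not depend on the outcome, and it is the intervention of \citet{tang} whenever theirs guarantees monotonicity. Under (A), their conclusion can thus be recovered for all monotone outcomes by changing the intervention while keeping its average DVHs.

The grid cannot in general be replaced by all of $\cT$. Take $D=3$ and the uniform law on $\{|h_2-3/4|+|h_3-1/4|<1/8\}$, which satisfies (A). The sections at $h_2=g$ shrink to $h_3=1/4$ at both ends of the range of $g$. An ordered family must then have $h_3=1/4$ almost surely at dose 2, and so is not admissible.

\section{Proposed estimators}

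The surface $\theta$ can be fitted to the replicated data set of \citet{tang}, which has one row for each patient and dose. Given $n$ independent patients, put
\[
W_{id}=\frac{1\{G_{id}\in J_d\}}{\pi_d(G_{id}\mid S_i,X_i)} .
\]
Let $\hat\theta$ minimize
\begin{equation}\label{ls}
\sum_{i=1}^n\sum_{d=2}^DW_{id}\{Y_i-u(d,G_{id})\}^2
\end{equation}
over bivariable monotone functions $u$ with values in $[0,1]$, defined on $\{(d,g):g\in J_d\}$. This isotonic fit also maximizes the weighted Bernoulli quasi-likelihood \citep[Section 1.5]{robertson}.

\begin{theorem}\label{thm:rate}
In the setting of Theorem \ref{thm:shape}\emph{(a)}, suppose that $\pi_d$ is known and at least $c>0$ on $J_d$, for each $d\ge2$. Then
\[
E\Big[\frac1{D-1}\sum_{d=2}^D\int_{J_d}\{\hat\theta(d,g)-\theta(d,g)\}^2\,dg\Big]\le c_0\,n^{-2/3},
\]
where $c_0$ depends only on $c$.
\end{theorem}

This is the rate of univariate isotonic regression. It holds for any number of bins and any dependence between the rows of a patient. If (O) holds in every stratum, the same proof applies to the original estimand, with $S$ omitted.

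\section{Illustration}

\paragraph{A reversal under ordered averages.} Let $D=3$, and let $(G_2,G_3)$ take the values $(0.5,0)$, $(0.6,0.1)$, $(0.7,0)$ and $(0.7,0.5)$ with probabilities $0.4$, $0.1$, $0.4$ and $0.1$. For $m(h)=\expit(-2+40h_3)$ we obtain the following.
\begin{center}\small
\begin{tabular}{lcccccc}
\toprule
$t$&$(2,0.5)$&$(2,0.6)$&$(2,0.7)$&$(3,0)$&$(3,0.1)$&$(3,0.5)$\\
\midrule
$\bar h_{t,2}$&0.5&0.6&0.7&0.6&0.6&0.7\\
$\bar h_{t,3}$&0&0.1&0.1&0&0.1&0.5\\
$\mu_m(t)$&0.12&0.88&0.30&0.12&0.88&1.00\\
\bottomrule
\end{tabular}
\end{center}
Condition (A) holds, yet the risk at dose 2 falls from $0.88$ to $0.30$ as the volume rises from $0.6$ to $0.7$. With $Y^{(h)}=1\{h_3\ge0.1\}$ it falls from $1$ to $0.2$.

\paragraph{The dose direction is not automatic.} Let $\xi_1,\xi_2$ be independent Bernoulli variables with means $1/4$ and $1/2$, and let
\[
G=\Big(1,\ \frac{4+\xi_1+\xi_2}8,\ \frac{4+\xi_1}8,\ \frac{\xi_2}8\Big).
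\]
The law of $(\xi_1,\xi_2)$ increases stochastically in each of $\xi_1+\xi_2$, $\xi_1$ and $\xi_2$, so (O) holds at each fixed dose. For $m(h)=1\{h_4>0\}$, however, $\mu_m(2,5/8)=3/4$ and $\mu_m(3,5/8)=1/2$.

\paragraph{Normal dose distributions.} In the simulations of \citet{tang}, the volume at physical dose $\delta$ is $\Phi((M-\delta)/\sigma)$. Here $\sigma$ is uniform on $(1,2)$ and independent of $(M,X)$, and the risk is increasing in the mean dose $M$. The true surface in this design is monotone, which explains why those simulations showed no reversal.

To see this, put $z=\Phi^{-1}(g)$. For $z\ne0$, the conditional density of $M$ at the point $(\delta,g)$ is proportional to
\[
f_M(y)\,|y-\delta|\,1\{1<(y-\delta)/z<2\}.
\]
For two ordered points whose values of $z$ have the same sign, the endpoints of the intervals are ordered and $|y-\delta|/|y-\delta^*|$ increases on their overlap. The two laws are therefore ordered in likelihood ratio. If instead $z^*\le0\le z$, then $M\le\delta^*$ at the first point and $M\ge\delta\ge\delta^*$ at the second.

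\section{Discussion}

Biological monotonicity does not make the pointwise NTCP of \citet{tang} monotone, and for a nonlinear link neither does the additional ordering of average DVHs. The exact requirements are (L) for logistic models and (O) for general monotone outcomes. Both concern only the law of the DVH given covariates, so they can be examined without toxicity data. Theorem \ref{thm:avg}(b) shows, however, that such an examination cannot rest on low-dimensional margins unless some structure, such as the Markov property, is assumed.

Removing the ordering assumption requires a change of intervention, and positivity remains a real restriction. The shape \eqref{shape} does not move volumes equal to $0$ or $1$, and with many bins the weights in \eqref{ls} may be large or hard to estimate. Theorem \ref{thm:support} gives the exact limit imposed by positivity for convex supports. For other open supports, its condition (iii) remains sufficient by the same proof, but we do not claim necessity. Theorem \ref{thm:rate} assumes known weights. We have not studied estimated weights, estimation of $Q^\star$, or clinical data.

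\begin{thebibliography}{99}\small
\bibitem[Barnard et~al.(2026)]{barnard} Barnard, M., Huling, J.~D., and Wolfson, J. (2026). Causal inference for functional treatments with stochastic policies. arXiv:2606.27518.
\bibitem[Benjamini and Yekutieli(2001)]{benjamini} Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.}, 29:1165--1188.
\bibitem[Bousquet(2002)]{bousquet} Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math.}, 334:495--500.
\bibitem[Csisz\'ar(1975)]{csiszar} Csisz\'ar, I. (1975). $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.}, 3:146--158.
\bibitem[Daley(1968)]{daley} Daley, D.~J. (1968). Stochastically monotone Markov chains. \emph{Z. Wahrsch. Verw. Gebiete}, 10:305--317.
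\bibitem[Davidov and Peddada(2013)]{davidov} Davidov, O. and Peddada, S. (2013). The linear stochastic order and directed inference for multivariate ordered distributions. \emph{Ann. Statist.}, 41:1--40.
\bibitem[Fortuin et~al.(1971)]{fkg} Fortuin, C.~M., Kasteleyn, P.~W., and Ginibre, J. (1971). Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.}, 22:89--103.
\bibitem[Jackson et~al.(2006)]{jackson} Jackson, A., Yorke, E.~D., and Rosenzweig, K.~E. (2006). The atlas of complication incidence: a proposal for a new standard for reporting the results of radiotherapy protocols. \emph{Semin. Radiat. Oncol.}, 16:260--268.
\bibitem[Jiang et~al.(2026)]{jiang} Jiang, Z., Cui, E., and Huling, J.~D. (2026). Estimating causal effects of functional treatments with modified functional treatment policies. arXiv:2602.09145.
\bibitem[Kamihigashi and Stachurski(2024)]{kamihigashi} Kamihigashi, T. and Stachurski, J. (2024). Partial stochastic dominance via optimal transport. arXiv:2409.19876.
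\bibitem[Karlin and Rinott(1980)]{karlin} Karlin, S. and Rinott, Y. (1980). Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. \emph{J. Multivariate Anal.}, 10:467--498.
\bibitem[Milgrom and Weber(1982)]{milgrom} Milgrom, P.~R. and Weber, R.~J. (1982). A theory of auctions and competitive bidding. \emph{Econometrica}, 50:1089--1122.
\bibitem[Robertson et~al.(1988)]{robertson} Robertson, T., Wright, F.~T., and Dykstra, R.~L. (1988). \emph{Order Restricted Statistical Inference}. Wiley.
\bibitem[Schipper et~al.(2008)]{schipper} Schipper, M., Taylor, J.~M.~G., and Lin, X. (2008). Generalized monotonic functional mixed models with application to modelling normal tissue complications. \emph{J. R. Stat. Soc. C}, 57:149--163.
\bibitem[Strassen(1965)]{strassen} Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36:423--439.
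\bibitem[Tang et~al.(2023)]{tang} Tang, T.-S., Liu, Z., Hosni, A., Kim, J., and Saarela, O. (2023). A marginal structural model for normal tissue complication probability. arXiv:2303.05659.
\bibitem[van~der Vaart and Wellner(1996)]{vw} van~der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\bibitem[Westling et~al.(2020)]{westling} Westling, T., Gilbert, P., and Carone, M. (2020). Causal isotonic regression. \emph{J. R. Stat. Soc. B}, 82:719--747.
\end{thebibliography}

\appendix
\section{Mathematical Proofs}

\subsection{Embedding two laws in a population of DVHs}

A counterexample must respect the ordering at every pair of points. The following lemma lets us prescribe one comparison while keeping all the others in order.

\begin{lemma}\label{lem:embed}
Let $3\le r\le D$, and let $Z_3,\dots,Z_r$ be finite subsets of $(0,1)$ with $\min Z_j>\max Z_{j+1}$. Let $P,P'$ be laws with full support on $\mathcal Z=\prod_jZ_j$. There are a finitely supported law of $G$ and points $s=(2,g_1)$, $t=(2,g_2)$ with $g_1<g_2$ such that:
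\begin{itemize}
\item $(G_3,\dots,G_r)$ has law $P$ under $K_s$ and law $P'$ under $K_t$;
\item the coordinates after $r$ are constant;
\item $K_{s'}\preceq K_{t'}$ for every other pair $s'\le t'$ in $\cT$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\max Z_3<g_0<g_1<g_2<g_3<1$. Give the coordinates after $r$ strictly decreasing positive values below $\min Z_r$. The ranges of successive coordinates are then disjoint and decreasing, so supported points at different doses are incomparable.

On $\{-1,1\}\times\mathcal Z$ define
\[
p(\kappa,z)\propto\exp\Big(\lambda\kappa\sum_jz_j+\sum_{i<j}z_iz_j\Big),\qquad\lambda>0,
\]
and identify $\kappa=-1$ and $\kappa=1$ with $G_2=g_0$ and $G_2=g_3$. Let $(G_2,\dots,G_r)$ have law
\[
(1-2\epsilon)p+\epsilon\,\delta_{g_1}\otimes P+\epsilon\,\delta_{g_2}\otimes P'.
\]
As $\lambda\to\infty$, the laws $p(\cdot\mid\kappa=-1)$ and $p(\cdot\mid\kappa=1)$ concentrate on the least and greatest elements of $\mathcal Z$. A nonempty proper upper set of $\mathcal Z$ contains the greatest element and omits the least, and has probability in $(0,1)$ under $P$ and $P'$. Thus, for a large $\lambda$ that we now fix,
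\[
p(\cdot\mid\kappa=-1)\preceq P,\ P'\preceq p(\cdot\mid\kappa=1).
\]
This gives all the required comparisons at dose 2.

Now fix $j\in\{3,\dots,r\}$ and $y<y'$ in $Z_j$. Under $p$, the conditional law of $(\kappa,z_{-j})$ given $z_j=y$ is positive and log-supermodular. By the inequality of \citet{fkg}, increasing functions have nonnegative covariance under such a law. The likelihood ratio of the conditional law at $y'$ to that at $y$ is
\[
L\propto\exp\Big\{(y'-y)\Big(\lambda\kappa+\sum_{i\ne j}z_i\Big)\Big\},
\]
which is strictly increasing. For a nonempty proper upper set $U$, the function $L-\eta1_U$ is increasing for small $\eta>0$. Hence
\[
p(U\mid y')-p(U\mid y)=\Cov(L,1_U\mid y)\ge\eta\operatorname{Var}(1_U\mid y)>0 .
\]
Every nonempty proper upper set of $\{g_0,\dots,g_3\}\times\prod_{i\ne j}Z_i$ restricts to such a set $U$. There are finitely many of these strict inequalities, so all of them persist for small $\epsilon>0$. This gives the comparisons at dose $j$.
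\end{proof}

\subsection{Risk under ordered average DVHs (Theorem \ref{thm:avg})}

(a) Put $y_t=\beta+w\cdot\bar h_t$, so that (A) gives $y_s\le y_t$. The convex function $\underline F$ attains its minimum $F(a)$ at $a$, and is therefore increasing. By Jensen's inequality,
\[
\mu_m(s)-\mu_m(t)\le\overline F(y_s)-\underline F(y_t)\le\overline F(y_s)-\underline F(y_s)\le\Gamma .
\]

For sharpness, let $y$ attain $\Gamma$. There are two laws on $[a,b]$, each with mean $y$ and at most two atoms, under which $F$ has expectations $\overline F(y)$ and $\underline F(y)$. Map them affinely onto $[\eta,1-\eta]$, and mix each, with weight $\eta$, with the uniform law on the union of their supports. The resulting laws $P,P'$ have equal means and a common support.

Apply Lemma \ref{lem:embed} with $r=3$. The resulting law satisfies (A). For $m(h)=F(a+(b-a)h_3)$, continuity of $F$ gives $\mu_m(s)-\mu_m(t)\to\Gamma$ as $\eta\to0$.

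Clearly $\Gamma=0$ if and only if $F$ is affine. For $F=\expit$ on $[-c,c]$, the mean-zero law on $\{-c,\sqrt c\}$ shows that $\overline F(0)\to1$, and by symmetry $\underline F(0)\to0$.

(b) The function $F=\expit$ is analytic and not a polynomial. We can therefore choose a closed rectangle $\prod_{k\ge2}I_k\subset\Omega$, with nonempty interior, on which $F^{(2D-4)}(\beta+w\cdot h)\ne0$. For $k\ge3$ let $u_k=v_k''$, where $v_k\ge0$ is smooth, nonzero and supported in the interior of $I_k$. Integrating by parts, for $g\in I_2$,
\[
\gamma(g):=\int m(1,g,z)\prod_{k\ge3}u_k(z_k)\,dz
=\prod_{k\ge3}w_k^2\int F^{(2D-4)}\big(\beta+w\cdot(1,g,z)\big)\prod_{k\ge3}v_k(z_k)\,dz\ne0 .
\]
Fix $g_0$ in the interior of $I_2$. Let $u$ be the second derivative of a smooth compactly supported function, chosen so that $u(0)=0$ and $u'(0)\gamma(g_0)<0$. Put $u_2(g)=u((g-g_0)/\eta)$, which is supported in $I_2$ for small $\eta$. Scale all these functions by positive constants so that they are bounded by one, and set
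\[
f(h)=f^\circ\Big\{1+\epsilon\prod_{k\ge2}u_k(h_k)\Big\}.
\]
For every $k$ we have $\int u_k(y)\,dy=\int y\,u_k(y)\,dy=0$. Hence $f$ is a density with the same proper margins and the same average DVHs as $f^\circ$. Writing $\mu^\circ_m$ for the risk under $f^\circ$,
\[
\mu_m(2,g)=\mu_m^\circ(2,g)+\epsilon f^\circ u_2(g)\gamma(g)/f_2(g).
\]
The first term is smooth, and neither it nor $f_2$ depends on $\eta$. At $g_0$ the derivative of the second term is $\epsilon f^\circ u'(0)\gamma(g_0)/\{\eta f_2(g_0)\}$, which tends to $-\infty$ as $\eta\to0$. \qed

\subsection{Exact conditions for the three model classes (Theorem \ref{thm:exact})}

The three identities hold for any two laws on $\cH$.

A model in $\cM_{\rm id}$ has $\sum_kw_k\le1$, and $\mu_m(s)-\mu_m(t)=w\cdot(\bar h_s-\bar h_t)$. Maximizing over $w$ gives \eqref{d1}, where the term $k=1$ is zero.

If $\xi$ has the standard logistic law, then $\expit(\beta+w\cdot h)=P(w\cdot h>\xi-\beta)$. This is a mixture of half-space indicators, which gives ``$\le$'' in \eqref{d2}. Conversely, as $\lambda\to\infty$,
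\[
\expit\{\lambda(w\cdot h-c)-\sqrt\lambda\}\to1\{w\cdot h>c\}
\]
pointwise, and dominated convergence gives ``$\ge$''.

For a closed partial order on a compact metric space, the supremum of $\int m\,d(P-P')$ over increasing Borel functions with values in $[0,1]$ equals the minimum of $P(V\not\le V')$ over couplings (\citealp[Theorem 11]{strassen}; see also \citealp{kamihigashi}). This is \eqref{d3}.

The equivalences follow. Half-space indicators with $w\ge0$ are increasing, so (O) implies (L). Taking $w$ to be a coordinate vector shows that (L) implies (A). Theorem \ref{thm:avg}(a) shows that (A) does not imply (L).

To separate (L) from (O), we embed a pair of laws similar to the example in \citet[Section 2]{davidov}. Let $P_0$ be uniform on $\{(0,2),(2,0)\}$, and $P_0'$ uniform on $\{(1,1),(2,2)\}$. For weights $\omega_1,\omega_2\ge0$,
\[
2\min(\omega_1,\omega_2)\le\omega_1+\omega_2,\qquad 2\max(\omega_1,\omega_2)\le2(\omega_1+\omega_2),
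\]
so $P_0$ precedes $P_0'$ in the linear order. The upper set $\{\max(z_1,z_2)\ge2\}$, however, has probabilities $1$ and $1/2$. Both facts, the second as a strict inequality, survive equal mixing with the uniform law on $\{0,1,2\}^2$ and increasing affine changes of each coordinate. Lemma \ref{lem:embed} with $r=4$ now gives a law that satisfies (L) but not (O). \qed

\subsection{Totally positive and Markov laws (Theorem \ref{thm:check})}

\begin{lemma}\label{lem:tp}
If a density $f$ vanishes outside $\Omega$ and satisfies $f(h\wedge h')f(h\vee h')\ge f(h)f(h')$ for all $h,h'$, then \emph{(O)} holds.
\end{lemma}

\begin{proof}
We use Theorem 2.2 of \citet{karlin}. It states that if $p,p'$ are probability densities with respect to a product of $\sigma$-finite measures on $\mathbb R$, and $p(h\wedge h')p'(h\vee h')\ge p(h)p'(h')$ for all $h,h'$, then $p\preceq p'$.

Let $s=(d^*,g^*)\le t=(d,g)$ be distinct. Take Lebesgue measure in each coordinate, and add a unit atom at $g^*$ in coordinate $d^*$ and a unit atom at $g$ in coordinate $d$. No member of $\Omega$ passes through both $s$ and $t$. Hence, with respect to the product measure, $K_s$ and $K_t$ have densities
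\[
p(h)=f(h)1\{h_{d^*}=g^*\}/f_{d^*}(g^*),\qquad p'(h)=f(h)1\{h_d=g\}/f_d(g).
\]
If $p(h)p'(h')>0$, then $h_d\le h_{d^*}=g^*\le g=h'_d\le h'_{d^*}$. So $h\wedge h'$ passes through $s$, and $h\vee h'$ passes through $t$. The required inequality now follows from the one assumed for $f$.
\end{proof}

(a) Clearly (iii) implies (i). Assume (i), and restrict the law to a cube of side $\eta$ centred at $h\in\Omega$. Given $G_j=h_j$, the remaining coordinates have a density equal to $1+O(\eta)$ times the uniform one. Differentiating under the integral and expanding $\partial_j\log f$ to first order gives, for $k\ne j$,
\[
0\le\frac{d}{dg}E[G_k\mid G_j=g]\Big|_{g=h_j}
=\Cov\big(G_k,\partial_j\log f(G)\mid G_j=h_j\big)
=\frac{\eta^2}{12}\,\partial_j\partial_k\log f(h)+o(\eta^2).
\]
This proves (ii).

Assume (ii). The set $\Omega$ is convex and closed under $\wedge$ and $\vee$. For $h,h'\in\Omega$ put $y=(h-h')^+$ and $y'=(h'-h)^+$, which have disjoint supports. Then
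\[
\log\frac{f(h\wedge h')f(h\vee h')}{f(h)f(h')}
=\int_0^1\!\!\int_0^1y^\top\nabla^2\log f\big((h\wedge h')+\alpha y+\alpha'y'\big)\,y'\,d\alpha\,d\alpha'\ge0 .
\]
Boxes are also closed under $\wedge$ and $\vee$, so Lemma \ref{lem:tp} applies in every box and gives (iii).

(b) Statement (iii) implies (i), and (i) implies (ii) by \eqref{d2} with $w$ a coordinate vector. Assume (ii), and let $s=(d^*,g^*)\le t=(d,g)$. Take independent uniform variables, one for each forward step and one for each backward step. Generate $V\sim K_s$ and $V'\sim K_t$ outwards from $s$ and $t$, applying the quantile functions of the kernels to these same variables.

For $d^*\le k\le d$ we have $V_k\le g^*\le g\le V'_k$. Beyond $d$, both paths use the same monotone forward updates, starting from $V_d\le V_d'$. Before $d^*$, both use the same monotone backward updates, starting from $V_{d^*}\le V'_{d^*}$. Thus $V\le V'$, which proves (iii). \qed

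\subsection{Monotonicity and identification under shape adjustment (Theorem \ref{thm:shape})}

(a) Let $s=(d^*,g^*)\le t=(d,g)$. The DVHs $V^s$ and $V^t$ lie in one chain, so they are comparable. If $V^t\le V^s$, then
\[
g=V^t_d\le V^s_d\le V^s_{d^*}=g^*\le g .
\]
In that case $V^s$ passes through $t$, and uniqueness gives $V^s=V^t$. Hence $V^s\le V^t$ always, and \eqref{bio} applies.

Write $V^t=v_t(S)$ and $m(h,x)=E[Y^{(h)}\mid X=x]$. Exchangeability gives $\theta(t)=E[m(v_t(S),X)]$ and $E[Y\mid G,X]=m(G,X)$. When $G_d=g$ we have $G=v_t(S)$, so
\[
E[Y\mid G_d=g,S,X]=m(v_t(S),X).
\]
By positivity of $\pi_d$, this holds almost everywhere with respect to the product of Lebesgue measure on $J_d$ and the law of $(S,X)$. Integrating over $(S,X)$ gives \eqref{ident}.

For \eqref{shape}, the level sets are the curves $\tau\mapsto\expit(\logit h+\tau)$, $\tau\in\mathbb R$. These are chains that meet each point of $\cT_0$ exactly once. The map $h\mapsto(h_d,S(h))$ is a diffeomorphism of $\Omega$ onto $(0,1)\times S(\Omega)$, so a positive density for $G$ gives a positive $\pi_d$.

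(b) Suppose that $S(h)=S(h')$, with $h_j<h'_j$ and $h_k>h'_k$ for some $j,k$. Let $G$ be uniform on $\{h,h'\}$, with no covariates, and let $m$ be the $\expit$ of the $k$th coordinate. Then $S$ is constant, and the right side of \eqref{ident} equals $m(h)$ at $(j,h_j)$ and $m(h')<m(h)$ at $(j,h'_j)$. This is a contradiction, so the level sets are chains.

For a suitable $c$, the set $\{h\in\Omega:\sum_kh_k=c\}$ is nonempty and open in an affine space of dimension $D-2$. No two distinct members of it are comparable, so $S$ is injective on it. If $S$ is continuous, invariance of domain gives $q\ge D-2$. \qed

\subsection{Existence of admissible monotone interventions (Theorem \ref{thm:support})}

Statement (i) implies (ii). Under (ii), identity \eqref{d2} applied to $Q$ shows that the means $h^t$ of the laws $Q_t$ are ordered. Each $h^t$ passes through $t$. It lies in $C$, because a law concentrated on an open convex set has its mean in that set. This proves (iii).

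Assume (iii), and let $(\xi_2,\dots,\xi_D)$ be uniform on $[-1,1]^{D-1}$. For $t=(d,g)$ put
\[
V^t_1=1,\qquad V^t_d=g,\qquad V^t_k=h^t_k+\epsilon\xi_k\quad(k\ne1,d).
\]
Since the grid is finite, for small $\epsilon>0$ all the $V^t$ take values in a compact subset of $C$. There $f$ is bounded away from zero, so the law $Q_t$ of $V^t$ has a bounded density with respect to $K_t$. Thus $Q$ is admissible, $H(Q)<\infty$, and $Q_t$ has mean $h^t$.

Let $s=(d^*,g^*)\le t=(d,g)$. For $k\notin\{d^*,d\}$, the common noise gives $V^s_k\le V^t_k$. For $k\in\{d^*,d\}$ we use that both vectors are DVHs:
\[
V^s_k\le V^s_{d^*}=g^*\le g=V^t_d\le V^t_k .
\]
Hence $V^s\le V^t$, which proves (i).

Under (A) we may take $h^t=\bar h_t$ in (iii). If $C$ is closed under $\wedge$ and $\vee$, the uniform law on $C$ satisfies (O) by Lemma \ref{lem:tp}, and we may take its average DVHs.

Finally, identify $Q$ with the probability measure $|\cT_0|^{-1}\sum_t\delta_t\otimes Q_t$, and likewise for $K$. The divergence between these two measures is $H(Q)/|\cT_0|$. The admissible ordered families form a convex set that is closed in total variation, and we have constructed a member with finite divergence. On such a set the divergence has a unique minimizer \citep[Theorem 2.1]{csiszar}. The minimizer is $K$ exactly when $K$ belongs to the set. Pinsker's inequality gives $|\mu_m^Q(t)-\mu_m(t)|^2\le{\rm KL}(Q_t\,\|\,K_t)/2$, and summing over $t$ completes the proof. \qed

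\subsection{Rate of the weighted isotonic estimator (Theorem \ref{thm:rate})}

Constants below depend only on $c$. Let $P$ and $P_n$ be the true and empirical laws, write $\theta_d=\theta(d,\cdot)$, and let $\|\cdot\|$ be the norm of $L^2(J_d)$. For increasing $u:J_d\to[0,1]$ put
\[
\ell_{d,u}=W_d\big[\{Y-u(G_d)\}^2-\{Y-\theta_d(G_d)\}^2\big].
\]
For bounded $\varphi$ we have $E[W_d\varphi(G_d)]=\int_{J_d}\varphi$ and, by \eqref{ident}, $E[W_dY\varphi(G_d)]=\int_{J_d}\theta_d\varphi$. It follows that
\[
P\ell_{d,u}=\|u-\theta_d\|^2,\qquad|\ell_{d,u}|\le1/c,\qquad P\ell_{d,u}^2\le4\|u-\theta_d\|^2/c .
\]
By Theorem \ref{thm:shape}, $\theta$ is feasible in \eqref{ls}, so $\sum_dP_n\ell_{d,\hat\theta_d}\le0$. Therefore
\[
\frac12\sum_d\|\hat\theta_d-\theta_d\|^2\le\sum_dR_d,\qquad
R_d=\sup_u\Big\{(P-P_n)\ell_{d,u}-\frac12\|u-\theta_d\|^2\Big\}.
\]
Each $R_d$ involves only one dose, and it suffices to show that $ER_d=O(n^{-2/3})$.

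Let $\Xi(\delta)$ be the supremum of $|(P_n-P)\ell_{d,u}|$ over $\|u-\theta_d\|\le\delta$. Increasing functions into $[0,1]$ have $L^2$ bracketing entropy $O(1/\epsilon)$ \citep[Theorem 2.7.5]{vw}. So does the class of losses, because $|\ell_{d,u}-\ell_{d,v}|\le2W_d|u-v|(G_d)$. The bracketing maximal inequality for bounded classes \citep[Lemma 3.4.2]{vw} then gives
\[
E\Xi(\delta)\le c_1\big\{\sqrt{\delta/n}+1/(n\delta)\big\},\qquad0<\delta\le2 .
\]
Put $\delta_n=c_2n^{-1/3}$, with $c_2$ so large that this bound is at most $\delta^2/32$ for $\delta\ge\delta_n$. We may assume $\delta_n\le1$, since the loss in the theorem is at most one.

Talagrand's inequality \citep{bousquet} gives, for $y>0$,
\[
P\big\{\Xi(\delta)>2E\Xi(\delta)+c_3(\delta\sqrt{y/n}+y/n)\big\}\le e^{-y}.
\]
Hence $P\{\Xi(\delta)>\delta^2/8\}\le e^{-c_4n\delta^2}$ for $\delta_n\le\delta\le2$. On the complementary event, functions with $\delta/2<\|u-\theta_d\|\le\delta$ make no positive contribution to $R_d$. Taking a union over $\delta=2^j\delta_n$, $j\ge1$, we find that $R_d\le\Xi(\delta_n)$ outside an event of probability at most $c_5\exp(-c_6n^{1/3})$. Since $R_d\le2/c$ always,
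\[
ER_d\le\delta_n^2/32+(2c_5/c)\exp(-c_6n^{1/3})=O(n^{-2/3}).\qquad\qed
\]

\end{document}
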